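# The binomial formula for Macdonald polynomials by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Okounkov's binomial formula directly from the conditions that define the interpolation Macdonald polynomials. The proof consists of a count of zeros and a count of dimensions.

## §1. Binomial formula

Let us begin with one variable and expand

$$
(ax-1)(ax-q)\cdots(ax-q^{l-1})=\sum_{m=0}^{l} C_{lm}(a)\,(x-1)(x-q^{-1})\cdots(x-q^{1-m}). \tag{1.1}
$$

The coefficient $C_{lm}(a)$ is a polynomial of degree at most $l$, divisible by $a^m$. It depends linearly on the values of the left side at $x=1,q^{-1},\dots,q^{-m}$. All these values vanish when $a$ is one of $q^m,\dots,q^{l-1}$. We have thus found $l$ zeros, and

$$
C_{lm}(a)=k_{lm}\,a^m(a-q^m)\cdots(a-q^{l-1}).
$$

The constant $k_{lm}$ is the Gaussian binomial coefficient in base $1/q$, and (1.1) is a form of the $q$-Chu–Vandermonde sum [GR].

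We show that the same count works in $n$ variables. The constants are then determined by the trivial identity $(a/q)\,x=a\,(x/q)$.

Let $q,t,a$ be indeterminates and let $\mathbb F=\mathbb Q(q,t)$. Write $\mathcal P$ for the set of partitions with at most $n$ parts. All partitions indexing polynomials or points below belong to $\mathcal P$. As in [M], put $n(\mu)=\sum_i(i-1)\mu_i$, and let $a(s)=\mu_i-j$ and $l(s)=\mu'_j-i$ be the arm and leg of the square $s=(i,j)\in\mu$. Set

$$
H(\mu)=t^{-2n(\mu)}q^{n(\mu')}\prod_{s\in\mu}\left(q^{a(s)+1}t^{l(s)}-1\right). \tag{1.2}
$$

**Definition** ([Kn, S1, Ok2], in the form used in [Ok1]). The *interpolation Macdonald polynomial* $P^*_\mu(x_1,\dots,x_n;q,t)$ is specified by four conditions:

1. it is symmetric in the variables $x_it^{-i}$;
2. it has degree $|\mu|$;
3. $P^*_\mu(q^\mu;q,t)=H(\mu)$;
4. $P^*_\mu(q^\lambda;q,t)=0$ unless $\mu\subset\lambda$.

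Here $q^\lambda=(q^{\lambda_1},\dots,q^{\lambda_n})$.

That these conditions can be satisfied is due to Knop and Sahi [Kn, S1]. A short proof is included in the Appendix, so that our argument depends on no quoted result.

**Binomial Theorem** (Okounkov [Ok1]). *For every $\lambda\in\mathcal P$,*

$$
\frac{P^*_\lambda(ax_1,\dots,ax_n;q,t)}{P^*_\lambda(a,\dots,a;q,t)}
=\sum_{\mu}\frac{a^{|\mu|}}{t^{(n-1)|\mu|}}\,
\frac{P^*_\mu(q^{-\lambda};1/q,1/t)}{P^*_\mu(q^{-\mu};1/q,1/t)}\,
\frac{P^*_\mu(x_n,\dots,x_1;1/q,1/t)}{P^*_\mu(a,\dots,a;q,t)}. \tag{1.3}
$$

**Remarks.**

1. Condition 4 restricts the sum to $\mu\subset\lambda$.
2. We do not assume that $P^*_\mu(a,\dots,a;q,t)\neq0$. This is proved in §3.

Okounkov's proof of (1.3), which extends the Jack case [OO], uses the $n$ commuting difference operators of Knop and Sahi and a triangularity property of their products. It also uses the identification of the top term of $P^*_\mu$ with the Macdonald polynomial, and the invariance of the latter under $(q,t)\mapsto(1/q,1/t)$. Sahi [S2] proved a nonsymmetric analog with inhomogeneous Cherednik operators. Okounkov [Ok3] later gave a very short proof of the limit $a\to\infty$, starting from the full commuting family of Macdonald operators. Rains [R] developed the $BC_n$ theory from difference operators that also shift a parameter. Sahi and Stokman [SS] reproved the symmetry stated in §2 by means of the double affine Hecke algebra and an evaluation formula.

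Our derivation of (1.3) from the definition uses no difference equations, Hecke algebras or tableau formulas, and no property of the ordinary Macdonald polynomials. A single first-order operator appears in the Appendix, only to show that the definition is not vacuous.

Some ingredients are borrowed. The recursions (3.6) and (3.8) are standard in the subject; see [Kn, S1, Ok2]. Recognizing the coefficients by their degree and their zeros is also the last step in [Ok1], and a dimension count plays a similar role in [S2, §4]. What we have not found in the literature is the direct proof of the factorization (3.4) and its use in §4.

Section 2 records some consequences. In §3 we count the zeros, and in §4 we finish the proof.

## §2. Applications

The facts in this section are known and are not used later. We list them because some of them, inputs to the earlier proofs, now come out of the argument.

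Put $x=(q^{-\nu_n},\dots,q^{-\nu_1})$ in (1.3). The right side then treats $\lambda$ and $\nu$ alike.

**Symmetry** [Ok1]. *The ratio*

$$
\frac{P^*_\lambda(aq^{-\nu_n},\dots,aq^{-\nu_1};q,t)}{P^*_\lambda(a,\dots,a;q,t)}
$$

*is unchanged when $\lambda$ and $\nu$ are exchanged.*

Let $P_\lambda(y;q,t)$ be the top homogeneous part of $P^*_\lambda$ in the variables $y_i=x_it^{1-i}$. By [Kn, S1], it is the Macdonald polynomial. Comparing the terms of degree $|\lambda|$ in (1.3) gives the following.

**Inversion of parameters.** $P_\lambda(y;q,t)=P_\lambda(y;1/q,1/t)$.

For a square $s=(i,j)$ and a finite set $E$ of squares, write

$$
c(s)=q^{j-1}t^{1-i},\qquad [a]_E=\prod_{s\in E}\bigl(a-c(s)\bigr). \tag{2.1}
$$

The next formula is checked at the end of §3.

**Special value** ([Ok1, (1.9)], [M, VI.6]). *We have $P^*_\lambda(a,\dots,a;q,t)=k_\lambda\,[a]_\lambda$, where*

$$
k_\lambda=t^{n(\lambda)+(1-n)|\lambda|}\prod_{s\in\lambda}\frac{1-t^nc(s)}{1-q^{a(s)}t^{l(s)+1}}. \tag{2.2}
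$$

## §3. Zeros in the parameter $a$

We pass to the variables $y_i=x_it^{1-i}$. Let $\Lambda_d$ be the space of symmetric polynomials in $y_1,\dots,y_n$ over $\mathbb F$ of degree at most $d$. Its dimension is the number of $\mu\in\mathcal P$ with $|\mu|\le d$. Define

$$
R_\mu(y)=R_\mu(y;q,t)=P^*_\mu(x;q,t),
$$

$$
S_\mu(y)=t^{(1-n)|\mu|}P^*_\mu(x_n,\dots,x_1;1/q,1/t)=t^{(1-n)|\mu|}R_\mu(t^{n-1}y;1/q,1/t).
$$

Both belong to $\Lambda_{|\mu|}$. Their knots are the points $\bar\nu$ and $\tilde\nu$ with coordinates

$$
\bar\nu_i=q^{\nu_i}t^{1-i},\qquad \tilde\nu_i=q^{-\nu_i}t^{i-n}.
$$

By the definition,

$$
R_\mu(\bar\nu)=S_\mu(\tilde\nu)=0\ \text{ unless }\mu\subset\nu,\qquad R_\mu(\bar\mu)\ne0,\quad S_\mu(\tilde\mu)\neq0. \tag{3.1}
$$

For the empty partition, both knots equal $\rho=(1,t^{-1},\dots,t^{1-n})$ up to the order of the coordinates. Since $S_\mu(\tilde\nu)=t^{(1-n)|\mu|}P^*_\mu(q^{-\nu};1/q,1/t)$, formula (1.3) reads

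$$
\frac{R_\lambda(ay)}{R_\lambda(a\rho)}=\sum_\mu\frac{S_\mu(\tilde\lambda)}{S_\mu(\tilde\mu)}\,\frac{a^{|\mu|}S_\mu(y)}{R_\mu(a\rho)}. \tag{3.2}
$$

We need the usual triangularity of Newton interpolation:

$$
\text{if } f=\sum_\kappa f_\kappa S_\kappa \text{ vanishes at } \tilde\nu \text{ for all } \nu\subset\mu, \text{ then } f_\mu=0. \tag{3.3}
$$

Otherwise, choose a minimal $\nu\subset\mu$ with $f_\nu\ne0$. Then (3.1) gives $f(\tilde\nu)=f_\nu S_\nu(\tilde\nu)\neq0$, a contradiction.

It follows that the $S_\mu$ with $|\mu|\le d$ are linearly independent, and hence form a basis of $\Lambda_d$. It also follows that an element of $\Lambda_d$ is determined by its values at the $\tilde\nu$ with $|\nu|\le d$. The same statements hold for the polynomials $R_\mu$ and the knots $\bar\nu$.

The zeros come from the following observation.

**Vanishing Lemma.** *If the square $s$ lies in $\lambda$ but not in $\nu$, then $R_\lambda\bigl(c(s)\,\tilde\nu\bigr)=0$.*

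*Proof.* Let $s=(i,j)$, so that $\nu_i<j\le\lambda_i$. The last $n-i+1$ coordinates of $c(s)\tilde\nu$, read backwards, are

$$
q^{\kappa_m}t^{1-m},\qquad \kappa_m=j-1-\nu_{n+i-m},\qquad m=i,\dots,n.
$$

Here $\lambda_i>\kappa_i\ge\dots\ge\kappa_n\ge0$. For any integers $\kappa_1\ge\dots\ge\kappa_{i-1}\ge\kappa_i$ we obtain a partition $\kappa$ that does not contain $\lambda$, so $R_\lambda(\bar\kappa)=0$. Hence the polynomial

$$
R_\lambda(y_1,\dots,y_{i-1},q^{\kappa_i}t^{1-i},\dots,q^{\kappa_n}t^{1-n})
$$

vanishes on products of $i-1$ arbitrarily large sets, and is identically zero. Since $R_\lambda$ is symmetric, the lemma follows. ∎

**Factorization.** *There are constants $k_{\lambda\mu}\in\mathbb F$, independent of $a$, such that*

$$
R_\lambda(ay)=\sum_{\mu\subset\lambda}k_{\lambda\mu}\,a^{|\mu|}\,[a]_{\lambda/\mu}\,S_\mu(y). \tag{3.4}
$$

*Proof.* Write $R_\lambda(ay)=\sum_{|\mu|\le|\lambda|}C_\mu(a)S_\mu(y)$. The homogeneous component of $R_\lambda$ of degree $m$ acquires the factor $a^m$ and involves only the $S_\mu$ with $|\mu|\le m$. So $C_\mu(a)$ is $a^{|\mu|}$ times a polynomial of degree at most $|\lambda|-|\mu|$.

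Let $s$ be a square of $\lambda$ outside $\mu$. It lies outside every $\nu\subset\mu$, so the Vanishing Lemma and (3.3) give $C_\mu(c(s))=0$. The numbers $c(s)$ are distinct and nonzero.

If $\mu\not\subset\lambda$, there are more than $|\lambda|-|\mu|$ such squares, and $C_\mu=0$. If $\mu\subset\lambda$, there are exactly $|\lambda|-|\mu|$, and they determine $C_\mu$ up to a constant. ∎

Put $k_\lambda=k_{\lambda\varnothing}$. At $y=\rho$ only the term $\mu=\varnothing$ of (3.4) survives, so

$$
R_\lambda(a\rho)=k_\lambda\,[a]_\lambda. \tag{3.5}
$$

**Normalization.** *We have $k_\lambda\neq0$ and $k_{\lambda\lambda}=1$.*

*Proof.* We show by induction on $n+|\lambda|$ that $k_\lambda\ne0$ and that $y^\lambda=y_1^{\lambda_1}\cdots y_n^{\lambda_n}$ has coefficient $1$ in $R_\lambda$. This suffices. Indeed, $y^\lambda$ then has coefficient $1$ in $S_\lambda$ as well, and comparing its coefficients in (3.4) gives $k_{\lambda\lambda}=1$.

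The case $\lambda=\varnothing$ is trivial, so let $\lambda\neq\varnothing$.

Suppose that $\lambda_n=0$. Mark objects in $n-1$ variables by a superscript. Then

$$
R_\lambda(y_1,\dots,y_{n-1},t^{1-n})=R^{(n-1)}_\lambda(y_1,\dots,y_{n-1}), \tag{3.6}
$$

because both sides have degree at most $|\lambda|$ and agree at the knots with $|\nu|\le|\lambda|$. In particular, $y^\lambda$ has the same coefficient in $R_\lambda$ as in $R_\lambda^{(n-1)}$. The point $t^{1-n}\rho$ consists of the coordinate $t^{1-n}$ followed by $t^{-n}\rho^{(n-1)}$. So (3.5) and (3.6) give

$$
k_\lambda\,[t^{1-n}]_\lambda=k_\lambda^{(n-1)}\,[t^{-n}]_\lambda. \tag{3.7}
$$

The right side is nonzero by induction, since no $s\in\lambda$ has $c(s)=t^{-n}$.

Suppose now that $\lambda_n>0$, and let $\kappa=\lambda-(1^n)$. Then

$$
R_\lambda(y)=q^{|\kappa|}\,R_\kappa(y/q)\prod_{i=1}^n\left(y_i-t^{1-n}\right). \tag{3.8}
$$

Indeed, the right side has degree $|\lambda|$. It vanishes at $\bar\nu$ unless $\nu_n>0$ and $\kappa\subset\nu-(1^n)$, that is, unless $\lambda\subset\nu$. Its value at $\bar\lambda$ is

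$$
q^{|\kappa|}\,t^{-n(n-1)}H(\kappa)\prod_{i=1}^n\left(q^{\lambda_i}t^{n-i}-1\right),
$$

which is $H(\lambda)$, as one sees by splitting off the first column in (1.2).

By (3.8), the coefficient of $y^\lambda$ in $R_\lambda$ equals that of $y^\kappa$ in $R_\kappa$. Setting $y=a\rho$ and comparing the leading coefficients in $a$, we also get

$$
k_\lambda=t^{-n(n-1)/2}\,k_\kappa\neq0. \tag{3.9}
$$

This completes the induction. ∎

**Remark.** The recursions (3.7) and (3.9) determine $k_\lambda$, and the product (2.2) satisfies both. For (3.7) this is immediate. For (3.9), passing from $\lambda$ to $\kappa$ removes the same factors $1-q^{\lambda_i-1}t^{n-i+1}$ from the numerator and the denominator, and only the power of $t$ changes. This proves (2.2).

## §4. Proof of the binomial theorem

The dependence on $a$ is now known, and it remains to identify the constants in (3.4). We shall see that, after division by $k_\lambda$, they are polynomials in $\tilde\lambda$ of the right degree.

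Set

$$
u_\mu(\lambda)=\frac{k_{\lambda\mu}}{k_\lambda},\qquad g_\mu(a)=\frac{a^{|\mu|}}{[a]_\mu},
$$

with $u_\mu(\lambda)=0$ when $\mu\not\subset\lambda$. Then (3.4) becomes

$$
R_\lambda(ay)=k_\lambda\,[a]_\lambda\sum_\mu u_\mu(\lambda)\,g_\mu(a)\,S_\mu(y). \tag{4.1}
$$

We regard each $u_\mu$ as a function on $\mathcal P$. Let $U_d$ be the $\mathbb F$-span of the $u_\mu$ with $|\mu|\le d$, and let $e_r$ denote the elementary symmetric polynomials.

**Multiplication Lemma.** *Multiplication by the function $\lambda\mapsto e_r(\tilde\lambda)$ maps $U_d$ into $U_{d+r}$.*

*Proof.* Expand $R_\lambda(ay/q)$ by (4.1) in two ways, first with $a$ replaced by $a/q$, and then with $y$ replaced by $y/q$. Write $S_\nu(y/q)=\sum_\mu\tau_{\nu\mu}S_\mu(y)$, where $\tau_{\nu\mu}\in\mathbb F$. Equating the coefficients of $S_\mu(y)$ gives

$$
\frac{[a/q]_\lambda}{[a]_\lambda}\,g_\mu(a/q)\,u_\mu(\lambda)=\sum_\nu\tau_{\nu\mu}\,g_\nu(a)\,u_\nu(\lambda).
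$$

For each $\lambda$ the sum is finite. The ratio on the left telescopes along each row of $\lambda$:

$$
\frac{[a/q]_\lambda}{[a]_\lambda}=\prod_{i=1}^n\frac{1-aq^{-\lambda_i}t^{i-1}}{1-at^{i-1}}.
$$

Since $q^{-\lambda_i}t^{i-1}=t^{n-1}\tilde\lambda_i$, we obtain

$$
\sum_{r=0}^n\left(-t^{n-1}a\right)^re_r(\tilde\lambda)\,u_\mu(\lambda)
=\sum_\nu\left(\tau_{\nu\mu}\,\frac{g_\nu(a)}{g_\mu(a/q)}\prod_{i=1}^n\left(1-at^{i-1}\right)\right)u_\nu(\lambda). \tag{4.2}
$$

The expression in large parentheses does not depend on $\lambda$. Its Laurent expansion at $a=0$ contains no power of $a$ below $a^{|\nu|-|\mu|}$. Taking the coefficient of $a^r$ in (4.2) therefore expresses $e_r(\tilde\lambda)u_\mu(\lambda)$ as a combination of the $u_\nu(\lambda)$ with $|\nu|\le|\mu|+r$, with coefficients independent of $\lambda$. ∎

We have $u_\varnothing=1$, and $\Lambda_d$ is spanned by the products $e_{r_1}\cdots e_{r_m}$ with $r_1+\dots+r_m\le d$. By the lemma, $U_d$ contains the function $\lambda\mapsto f(\tilde\lambda)$ for every $f\in\Lambda_d$.

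These functions form a space of dimension $\dim\Lambda_d$, because $f$ is determined by its values at the knots. But $U_d$ is spanned by $\dim\Lambda_d$ elements. Hence the two spaces coincide. In particular,

$$
u_\mu(\lambda)=f_\mu(\tilde\lambda)\qquad\text{for some } f_\mu\in\Lambda_{|\mu|}.
$$

The polynomial $f_\mu$ vanishes at $\tilde\lambda$ unless $\mu\subset\lambda$, so it is a multiple of $S_\mu$. Its value at $\tilde\mu$ is $k_{\mu\mu}/k_\mu=1/k_\mu$. Thus

$$
u_\mu(\lambda)=\frac1{k_\mu}\,\frac{S_\mu(\tilde\lambda)}{S_\mu(\tilde\mu)}.
$$

Substituting this in (4.1) and using (3.5) for both $\lambda$ and $\mu$, we obtain (3.2). The theorem is proved. ∎

## Appendix. Existence of the polynomials $P^*_\mu$

The argument here is not new. It is the method of Knop and Sahi [KS, Kn, S1], restricted to the first-order operator; see also [R, §3]. We use only the notation of §3.

First we show that a polynomial $f\in\Lambda_d$ vanishing at all $\bar\nu$ with $|\nu|\le d$ is zero. This is clear if $n=0$ or $d<0$. Otherwise, induction on $n$ gives $f(y_1,\dots,y_{n-1},t^{1-n})=0$. By symmetry,

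$$
f(y)=g(y/q)\prod_i\left(y_i-t^{1-n}\right),\qquad g\in\Lambda_{d-n}.
$$

Evaluating at the knots of the partitions $\nu+(1^n)$ shows that $g(\bar\nu)=0$ for $|\nu|\le d-n$. So $g=0$ by induction on $d$.

The number of knots with $|\nu|\le d$ equals $\dim\Lambda_d$. Hence there is a unique $R\in\Lambda_{|\mu|}$ with $R(\bar\nu)=\delta_{\mu\nu}H(\mu)$ for $|\nu|\le|\mu|$. Its degree is exactly $|\mu|$, since otherwise it would be zero. It remains to verify condition 4.

Let $T_i$ replace $y_i$ by $y_i/q$, and put

$$
D=\sum_{i=1}^nA_i(y)\left(1-\frac{t^{1-n}}{y_i}\right)(T_i-1),\qquad A_i(y)=\prod_{j\ne i}\frac{y_i-ty_j}{y_i-y_j}.
$$

For $f\in\Lambda_d$, the polynomial $(T_i-1)f$ is divisible by $y_i$. So the product of $Df$ with the Vandermonde determinant is an antisymmetric polynomial, and $Df\in\Lambda_d$.

At $y=\bar\nu$, the shift $T_i$ lowers $\nu_i$ by one. If the result is not a partition, then either $\nu_i=\nu_{i+1}$, or $i=n$ and $\nu_n=0$. In both cases the coefficient of $T_i$ vanishes. Thus

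$$
(Df)(\bar\nu)=\varepsilon(\nu)f(\bar\nu)+\sum_{\kappa}w_{\nu\kappa}f(\bar\kappa), \tag{A.1}
$$

where $\kappa$ runs over the partitions obtained from $\nu$ by removing one square, and $\varepsilon(\nu),w_{\nu\kappa}\in\mathbb F$ do not depend on $f$.

To compute $\varepsilon(\nu)$, take the value and the derivative at $z=0$ of the partial fraction expansion

$$
\prod_j\frac{z-ty_j}{z-y_j}=1+(1-t)\sum_i\frac{y_iA_i}{z-y_i}.
$$

This gives $\sum_iA_i=\sum_it^{i-1}$ and $\sum_iA_i/y_i=t^{n-1}\sum_i1/y_i$. Hence

$$
\varepsilon(\nu)=\sum_it^{i-1}\left(q^{-\nu_i}-1\right),
$$

and these numbers are distinct for distinct $\nu$.

By (A.1), the polynomial $DR-\varepsilon(\mu)R$ vanishes at all $\bar\nu$ with $|\nu|\le|\mu|$, so it is zero. Therefore, for every $\nu$,

$$
\bigl(\varepsilon(\mu)-\varepsilon(\nu)\bigr)R(\bar\nu)=\sum_\kappa w_{\nu\kappa}R(\bar\kappa).
$$

If $\nu$ does not contain $\mu$, then neither does any $\kappa$ in the sum. Induction on $|\nu|$ now gives $R(\bar\nu)=0$, which is condition 4. ∎

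## References

[GR] G. Gasper and M. Rahman, *Basic hypergeometric series*, Cambridge University Press, 1990.

[Kn] F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, Comment. Math. Helv. **72** (1997), 84–100.

[KS] F. Knop and S. Sahi, *Difference equations and symmetric polynomials defined by their zeros*, Internat. Math. Res. Notices (1996), no. 10, 473–486.

[M] I. G. Macdonald, *Symmetric functions and Hall polynomials*, second edition, Oxford University Press, 1995.

[Ok1] A. Okounkov, *Binomial formula for Macdonald polynomials and applications*, Math. Res. Lett. **4** (1997), 533–553; q-alg/9608021.

[Ok2] A. Okounkov, *(Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula*, Compositio Math. **112** (1998), 147–182.

[Ok3] A. Okounkov, *A remark on the Fourier pairing and the binomial formula for the Macdonald polynomials*, Funct. Anal. Appl. **36** (2002), 134–139; math/0110269.

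[OO] A. Okounkov and G. Olshanski, *Shifted Jack polynomials, binomial formula, and applications*, Math. Res. Lett. **4** (1997), 69–78.

[R] E. M. Rains, *$BC_n$-symmetric polynomials*, Transform. Groups **10** (2005), 63–132; math/0112035.

[S1] S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Internat. Math. Res. Notices (1996), no. 10, 457–471.

[S2] S. Sahi, *The binomial formula for nonsymmetric Macdonald polynomials*, Duke Math. J. **94** (1998), 465–477; q-alg/9703024.

[SS] S. Sahi and J. Stokman, *Some remarks on non-symmetric interpolation Macdonald polynomials*, arXiv:1901.04852.
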